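\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\def\sX{{\mathsf X}} \def\sM{{\mathsf M}} \def\sC{{\mathsf C}} \def\sR{{\mathsf R}}
\def\hX{\hat X} \def\F{{\mathcal F}} \def\eps{\epsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\title{Zero Delay Coding of Arbitrary Finite Markov Sources:\\ Stationary Codes and the Optimal Memory Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markov source with $n$ letters is to be coded without delay using $M$ channel symbols. For irreducible and aperiodic sources, Wood, Linder, and Y\"uksel proved that a deterministic stationary policy is optimal and that its distortion converges at rate $O(1/T)$. They deduced that codes with $\exp(O(1/\eps))$ states come within $\eps$ of the optimum. We prove the first two statements for every finite Markov source, also over every discrete memoryless channel with feedback. For the noiseless channel we then determine the worst case memory exponent. With $D=\lfloor (n-M)/2\rfloor$, every source has an $\eps$-optimal, deterministic, time invariant code with $\eps^{-D/2}$ states, up to a power of $\log(1/\eps)$. The exponent $D/2$ cannot be lowered, even for positive transition matrices, time varying decoders, and encoders with unlimited memory.
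\end{abstract}

\emph{Keywords:} Zero delay source coding, Markov sources, finite state codes, stationary policies, filter stability.

\section{Introduction}

This paper studies which Markov sources have optimal stationary zero delay codes, and how much memory a nearly optimal code needs.

\subsection{Zero Delay Coding and Finite State Codes}

Let $\{X_t\}_{t\ge0}$ be a Markov chain on an alphabet $\sX$ of size $n$, with transition matrix $P$ and initial distribution $\pi_0$. Let $\hat\sX$ be a finite reproduction alphabet and $d:\sX\times\hat\sX\to[0,\infty)$ a distortion measure with maximum $\|d\|$. At time $t$ the encoder, knowing $X_{[0,t]}=(X_0,\dots,X_t)$, sends a symbol $q_t\in\sM=\{1,\dots,M\}$, where $M\ge2$. The decoder outputs $\hX_t$ as a function of $q_{[0,t]}$. Such an encoder and decoder form an \emph{admissible policy} $\Pi$. Put
\[
J_{\pi_0}(\Pi,T)=\frac1T E^{\Pi}_{\pi_0}\sum_{t=0}^{T-1}d(X_t,\hX_t),\qquad
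J_{\pi_0}(\Pi)=\limsup_{T\to\infty}J_{\pi_0}(\Pi,T),\qquad
J_{\pi_0}=\inf_\Pi J_{\pi_0}(\Pi).
\]

An \emph{action} is a pair $a=(Q,y)$ consisting of a quantizer $Q:\sX\to\sM$ and a map $y:\sM\to\hat\sX$. Using it at time $t$ means that $q_t=Q(X_t)$ and $\hX_t=y(q_t)$. Let $\pi_t$ be the conditional law of $X_t$ given $q_{[0,t-1]}$. The class $\Pi_{WS}$ of \emph{deterministic stationary Walrand--Varaiya policies} consists of the policies whose action at time $t$ is a fixed measurable function of $\pi_t$. Our starting point is the following result.

\begin{thm}[Wood, Linder, and Y\"uksel \cite{WLY}]\label{thm:WLY}
If $P$ is irreducible and aperiodic, there are $\Pi^*\in\Pi_{WS}$ and $K<\infty$ such that $J_{\pi_0}(\Pi^*,T)\le J_{\pi_0}+K/T$ for all $\pi_0$ and $T$. In particular, $\Pi^*$ is optimal.
\end{thm}

The policy $\Pi^*$ stores a probability vector, so its memory is in general infinite.

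\begin{defn}
An \emph{$N$-state code} consists of a set of $N$ states, an initial state $s_0$, an action for each state, and a next state map $\phi$. At time $t$ it uses the action of $s_t$ and moves to $s_{t+1}=\phi(s_t,q_t)$. We write $N(\eps)$ for the least number of states of a code $\Pi$ such that $J_{\pi_0}(\Pi)\le J_{\pi_0}+\eps$ for all $\pi_0$.
\end{defn}

These codes are deterministic and time invariant, so any clock they use is counted in $N$. In \cite{WLY}, an $\eps$-optimal code for a stationary source is obtained by restarting $\Pi^*$ about every $K/\eps$ steps. That code has on the order of $M^{K/\eps}$ states, or $1/\eps$ bits of memory.

If $n\le M$, one state suffices for optimality. For $n>M$ put
\[
D=\Big\lfloor\frac{n-M}{2}\Big\rfloor .
\]
We prove the following results.
\begin{itemize}
\item Theorem~\ref{thm:WLY} holds for every finite Markov source, and $J_{\pi_0}$ is linear in $\pi_0$. The existence and convergence statements also hold over any discrete memoryless channel with feedback.
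\item For every finite Markov source, $(D/2)\log_2(1/\eps)+O(\log\log(1/\eps))$ bits of memory suffice for $\eps$-optimality.
\item For all $n>M\ge2$, the coefficient $D/2$ is the best possible.
\end{itemize}

After a review of related work, Section~\ref{sec:finite} develops the finite horizon estimates. Section~\ref{sec:main} states and proves the main theorems. Section~\ref{sec:noisy} treats noisy channels, and Section~\ref{sec:concl} lists what remains open. The Appendix contains two classical theorems and an arithmetic lemma.

\subsection{Literature Review}

The structure of optimal finite horizon codes was found by Witsenhausen \cite{Wit} and by Walrand and Varaiya \cite{WV}. Finite state systems for this problem were studied by Gaarder and Slepian \cite{GS}. Infinite horizon existence results were obtained in \cite{LY} and \cite{WLY}. Ghomi, Linder, and Y\"uksel \cite{GLY} proved an analog of Theorem~\ref{thm:WLY} for stable linear sources in Euclidean space and quantizers with convex cells.

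The closest later work on finite memory is by Cregg, Linder, and Y\"uksel \cite{CLY}, who prove the near optimality of policies based on a quantized belief, and by Cregg, Alajaji, and Y\"uksel \cite{CAY}. The latter give explicit bounds for codes using a window of past quantizers and channel outputs. Those bounds concern the discounted distortion and assume Dobrushin coefficient conditions. For partially observed control, finite memory is known to suffice for near optimal average reward \cite{CSZ}, and bounds on the loss due to limited memory in discounted problems are given in \cite{KES}. State bounds for predicting certain hidden Markov processes appear in \cite{FM}. We know of no earlier polynomial bound on $N(\eps)$ for general sources, and of no matching converse.

Several of our tools are borrowed. Lemma~\ref{lem:class} is a form of the coupling argument of \cite{WLY}. The representation of a policy by a vector of costs is that of Smallwood and Sondik \cite{SS}. Our merging words play the role of Kaijser's subrectangular products \cite{Kai}, which Platzman \cite{Pla} used in average cost control. There the existence of such products is a hypothesis, whereas we show that an optimal code can always be chosen to have them.

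The exponent $D/2$ is the one in Dudley's approximation of convex bodies \cite{Dud}, and a similar law governs channel degrading \cite{KT}. To obtain it inside a recursion we combine Ekeland's variational principle \cite{Eke} with Minty's parametrization of monotone sets \cite{Min}. The converse uses a norm argument of the kind Garsia applied to Bernoulli convolutions \cite{Gar}. The noisy channel scheme resembles the confirmation phase of Burnashev \cite{Bur}.

\section{The Finite Horizon Problem}\label{sec:finite}

Measures on $\sX$ are row vectors and functions are column vectors. The letters $c,C$ denote positive constants that may change from line to line. They never depend on $T$, $\eps$, $N$, or the initial distribution. The least positive entry of $P$ is $p_*$.

\subsection{Dynamic Programming}

A decoder $\gamma$ of horizon $T$ maps nonempty words of length at most $T$ over $\sM$ into $\hat\sX$. Write $\gamma^w(w')=\gamma(ww')$. Let $v_\gamma(x)$ be the least expected total distortion that an encoder can achieve with $\gamma$ when $X_0=x$.

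For fixed $\gamma$ the encoder faces a fully observed control problem with state $(X_t,q_{[0,t-1]})$. Hence some optimal encoder uses only this state, and
\begin{equation}\label{eq:v}
v_\gamma(x)=\min_q\big[d(x,\gamma(q))+(Pv_{\gamma^q})(x)\big],
\end{equation}
with $v_\gamma=0$ for horizon $0$. For a nonnegative vector $\mu$ put $V_T(\mu)=\min_\gamma\mu v_\gamma$. If $\mu$ is a distribution, then $V_T(\mu)=T\min_\Pi J_\mu(\Pi,T)$.

For $a=(Q,y)$ let $d_a(x)=d(x,y(Q(x)))$ and $P_{a,q}(x,x')=1_{\{Q(x)=q\}}P(x,x')$. Minimizing over $q$ separately for each $x$ is the same as minimizing over $Q$, so \eqref{eq:v} gives
\begin{equation}\label{eq:V}
V_T(\mu)=\min_a\Big[\mu d_a+\sum_qV_{T-1}(\mu P_{a,q})\Big].
\end{equation}
The vector $\mu P_{a,q}$ is the next belief multiplied by the probability of $q$.

\subsection{Dependence on the Initial Distribution}

Each closed communicating class $\sR$ of $P$, of period $p$, splits into $p$ \emph{cyclic classes} that the source visits in turn.

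\begin{lem}\label{lem:class}
There are numbers $g_\sR\in[0,\|d\|]$ and $K_0<\infty$ with the following property. If $\gamma$ attains $V_T(\mu)$ for some distribution $\mu$ on a cyclic class $\sC\subset\sR$, then
\[
|v_\gamma(x)-Tg_\sR|\le K_0\qquad\text{for all }x\in\sC .
\]
In particular, $|V_T(\mu)-Tg_\sR|\le K_0$.
\end{lem}

\begin{proof}
For $x,x'$ in the same cyclic class, let $m(x,x')<\infty$ be the mean meeting time of independent copies of the chain started at $x$ and $x'$. Let $\gamma$ be any decoder, let $x\ne x'$, and let $q$ attain the minimum in \eqref{eq:v} for $x'$. Then
\[
v_\gamma(x)-v_\gamma(x')\le\|d\|+\sum_{z,z'}P(x,z)P(x',z')\big(v_{\gamma^q}(z)-v_{\gamma^q}(z')\big).
\]
By induction, $v_\gamma(x)-v_\gamma(x')\le\|d\|m(x,x')\le\kappa$ for a constant $\kappa$. Thus $V_T$ varies by at most $\kappa$ over the distributions on one cyclic class.

Iterating \eqref{eq:V} gives
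\begin{equation}\label{eq:add}
\min_\nu V_t(\nu)\le V_{s+t}(\mu)-V_s(\mu)\le\max_\nu V_t(\nu),
\end{equation}
where $\nu$ ranges over the distributions on the cyclic class reached after $s$ steps. Fix $x\in\sR$ and set $u_k=V_{kp}(\delta_x)$. Then $|u_{k+l}-u_k-u_l|\le\kappa$. By Fekete's lemma applied to $u_k+\kappa$ and $u_k-\kappa$, the limit $g_\sR=\lim u_k/(kp)$ exists and $|u_k-kpg_\sR|\le\kappa$.

Other horizons and other cyclic classes are reduced to this case by removing fewer than $p$ steps at each end and using \eqref{eq:add}. This gives $|V_T(\mu)-Tg_\sR|\le2\kappa+2n\|d\|$. Take $K_0=3\kappa+2n\|d\|$.
\end{proof}

Define $g(x)=\sum_\sR g_\sR\Pr(\text{the source enters }\sR\mid X_0=x)$. Then $Pg=g$.

\begin{proposition}\label{prop:V}
There is $K_1<\infty$ such that $|V_T(\pi)-T\pi g|\le K_1$ for all $T$ and all distributions $\pi$.
\end{proposition}

\begin{proof}
Let $T_0$ be the first time the source is in a closed class. Given $X_{[0,T_0]}$ and $q_{[0,T_0-1]}$, the rest of any policy is an admissible policy for the source started at $X_{T_0}$. By Lemma~\ref{lem:class},
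\[
V_T(\pi)\ge E\big[(T-T_0)g(X_{T_0})\big]-K_0\ge T\pi g-\|d\|ET_0-K_0 .
\]

For the upper bound, choose a letter $x_\sR$ in each closed class. The code begins with a \emph{search}. It cycles through the closed classes, spending $n$ consecutive steps on each. During the steps of $\sR$ it sends $1$ if $X_t=x_\sR$ and $2$ otherwise. The search ends at the first time $T_1$ at which $1$ is sent.

Once the source is in $\sR$, it can be at $x_\sR$ at all large times in some residue class modulo the period. Any $n$ consecutive times meet that residue class. So the search can end from every source letter and every position in the cycle. There are finitely many such configurations, hence $ET_1\le C$.

After the search the decoder knows that the next letter has law $P(x_\sR,\cdot)$, which is carried by a cyclic class. Using an optimal code for the remaining time gives
\[
V_T(\pi)\le\|d\|E(T_1+1)+T\pi g+K_0 .\qedhere
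\]
\end{proof}

\section{Main Results: The Infinite Horizon Average Distortion Problem}\label{sec:main}

\subsection{Optimality of Stationary Coding Policies}

The first result removes both hypotheses of Theorem~\ref{thm:WLY}.

\begin{thm}\label{thm:stat}
For every finite Markov source, $J_{\pi_0}=\pi_0g$. There are $\Pi^*\in\Pi_{WS}$ and $K<\infty$ such that, for all $\pi_0$ and $T\ge1$,
\[
J_{\pi_0}-\frac KT\le\min_\Pi J_{\pi_0}(\Pi,T)\le J_{\pi_0}(\Pi^*,T)\le J_{\pi_0}+\frac KT .
\]
\end{thm}

\subsection{The Memory of Nearly Optimal Codes}

The next theorem is our main achievability result.

\begin{thm}\label{thm:upper}
Let $n>M$. For every finite Markov source and every distortion measure there is $C<\infty$ such that
\[
N(\eps)\le C\,\eps^{-D/2}\big(\log(1/\eps)\big)^{3D+2},\qquad 0<\eps<1/2 .
\]
\end{thm}

The converse applies to a much larger class of codes. Say that a policy has an \emph{$N$-state decoder} if $\hX_t=y_t(s_t,q_t)$ and $s_{t+1}=\phi_t(s_t,q_t)$, where each $s_t$ takes at most $N$ values. The maps may depend on $t$, and the encoder is unrestricted.

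\begin{thm}\label{thm:lower}
Let $n\ge M+2$ and $\eta>0$. There are a transition matrix on $n$ letters with all entries positive, a distortion measure with $|\hat\sX|=2M$, and $c>0$ with the following property. If $\pi^*$ is the invariant distribution, then for every $N$ and every policy $\Pi$ with an $N$-state decoder,
\[
\liminf_{T\to\infty}J_{\pi^*}(\Pi,T)\ge J_{\pi^*}+cN^{-2/D-\eta}.
\]
\end{thm}

In particular, finite memory does not in general attain the optimum. Together the two theorems determine the exponent.

\begin{cor}\label{cor:exp}
For all $n>M\ge2$,
\[
\sup_{P,\,d}\ \limsup_{\eps\to0}\frac{\log N(\eps)}{\log(1/\eps)}=\frac12\Big\lfloor\frac{n-M}2\Big\rfloor .
\]
\end{cor}

We outline the proof of Theorem~\ref{thm:upper}. A quantizer that uses all $M$ symbols has at most one cell with more than $D+1$ letters. A code that rounds its belief only after the other cells therefore works in dimension $D$. Rounding errors could accumulate if the filter were unstable, and Lemma~\ref{lem:merge} avoids this by passing to optimal codes whose beliefs have the smallest possible supports. Lemma~\ref{lem:net} then shows that rounding to precision $\delta$ costs about $\delta^2$, using about $\delta^{-D}$ states.

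For Theorem~\ref{thm:lower} we construct a source whose optimal code produces a belief that is spread over $D$ dimensions and is forgotten slowly. Later source letters then test each coordinate of this belief against a fine set of thresholds.

\subsection{Proof of Theorem~\ref{thm:stat}}

For $\mu\ge0$ let $h(\mu)=\liminf_T(V_T(\mu)-T\mu g)$. This function is measurable and positively homogeneous, and $|h|\le K_1$ on distributions. Subtract $(T-1)\mu g$ from \eqref{eq:V}, use $\sum_qP_{a,q}g=g$, and take lower limits. As there are finitely many actions and symbols,
\[
h(\mu)+\mu g\ge\min_a\Big[\mu d_a+\sum_qh(\mu P_{a,q})\Big].
\]
Let $\Pi^*$ use the first minimizing action for $\mu=\pi_t$, in a fixed ordering of the actions. Then
\[
E\big[d(X_t,\hX_t)+h(\pi_{t+1})-h(\pi_t)\big]\le E[\pi_tg]=\pi_0g .
\]
Summing gives $J_{\pi_0}(\Pi^*,T)\le\pi_0g+2K_1/T$. Proposition~\ref{prop:V} gives $J_{\pi_0}(\Pi,T)\ge\pi_0g-K_1/T$ for every $\Pi$. The theorem follows with $K=2K_1$. \hfill$\square$

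\subsection{Proof of Theorem~\ref{thm:upper}}

We work in one closed class $\sR$ until the last paragraph of the proof.

\begin{defn}
Let $\sC\subset\sR$ be a cyclic class. For a word $w$ over $\sM$, possibly the empty word $\emptyset$, let $\sC_w$ be the cyclic class reached from $\sC$ in $|w|$ steps. A \emph{tree} $\tau$ rooted at $\sC$ assigns to every $w$
\begin{itemize}
\item a quantizer $Q_w:\sC_w\to\sM$ with exactly $\min(M,|\sC_w|)$ nonempty cells,
\item a map $y_w:\sM\to\hat\sX$ and a function $\alpha_w:\sC_w\to[-K_0,K_0]$,
\end{itemize}
in such a way that
\begin{equation}\label{eq:tree}
d(x,y_w(q))+(P\alpha_{wq})(x)\le g_\sR+\alpha_w(x)\qquad\text{for }x\in\sC_w,\ q=Q_w(x).
\end{equation}
\end{defn}

To \emph{follow} $\tau$ is to use $(Q_w,y_w)$ after the word $w$ has been sent. The subtree $\tau^w$ at $w$ is again a tree. The set of trees is compact in the product topology.

\begin{lem}\label{lem:tree}
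Every cyclic class is the root of a tree.
\end{lem}

\begin{proof}
For each $T$ and each distribution $\mu$ on $\sC$, there is a decoder $\gamma$ attaining $V_T(\mu)$ such that every $\gamma^w$ is optimal for some distribution on $\sC_w$. This follows by induction from \eqref{eq:V}: take an optimal first action, and choose $\gamma^q$ inductively for the normalization of $\mu P_{a,q}$. If that vector is zero, use any distribution on $\sC_q$.

Set $y_w(q)=\gamma(wq)$ and $\alpha_w=v_{\gamma^w}-(T-|w|)g_\sR$, and let $Q_w$ select a minimizer in \eqref{eq:v}. Then \eqref{eq:tree} holds for $|w|<T$, and $|\alpha_w|\le K_0$ on $\sC_w$ by Lemma~\ref{lem:class}.

Now work down from the root. Suppose that a symbol $q'$ is unused at $w$ while the cell of $q$ has at least two letters. Move one of them to $q'$, and replace $y_w(q')$ and the subtree at $wq'$ by copies of those for $q$. This preserves \eqref{eq:tree}, and repeating it gives the required number of cells. Finally, let $T\to\infty$ along a subsequence on which all labels converge.
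\end{proof}

Call $q$ \emph{heavy} at $w$ if its cell has at least $D+2$ letters, and \emph{light} otherwise. If there is a heavy symbol, then all $M$ cells are nonempty. Two heavy symbols would then require $2(D+2)+M-2>n$ letters. So each node has at most one heavy symbol, and at least one nonempty light cell.

Choose $m_0$ such that $P^{m_0}(x,x')>0$ whenever $x,x'$ lie in the same cyclic class. From any node there is at most one path of $m_0$ heavy symbols. If it exists, fix a letter $x'$ in a light cell at its end. Whenever the source is at $x'$ after $m_0$ steps, a light symbol has been sent by that time. So a light symbol occurs within $m_0+1$ steps with probability at least $p_*^{m_0}$. Hence, from any node and any current letter,
\begin{equation}\label{eq:heavy}
\Pr(\text{the next $L$ symbols are all heavy})\le Ce^{-cL}.
\end{equation}

For a given tree let $P_w(x,x')=\Pr(q_{[0,|w|-1]}=w,\ X_{|w|}=x'\mid X_0=x)$. For a subset $S$ of the root class, let $S\cdot w$ be the union of the supports of the rows of $P_w$ indexed by $S$. Let $S^+$ be the corresponding union for $P$. Define
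\[
r=\min_{x,\tau}\ \max_w\big|\{x\}^+\cdot w\big|,
\]
where $x\in\sR$ and $\tau$ is rooted at the class containing $\{x\}^+$. Let $(x^*,\tau^*)$ attain the minimum. Let $\F$ be the set of pairs $(S,\tau)$ with $S$ a nonempty subset of the root class and $|S\cdot w|\le r$ for all $w$.

The set $\F$ is compact and contains $(\{x^*\}^+,\tau^*)$. If $(S,\tau)\in\F$ and $S\cdot w$ is nonempty, then $(S\cdot w,\tau^w)\in\F$. Call $w$ \emph{merging} for $(S,\tau)$ if each set $\{z\}\cdot w$, $z\in S$, is either empty or equal to $S\cdot w$.

\begin{lem}\label{lem:merge}
There is $m\ge1$ such that, for every $(S,\tau)\in\F$ and $x\in S$, some merging word $w$ of length $m$ has $\{x\}\cdot w$ nonempty.
\end{lem}

\begin{proof}
We first show that for every $(S,\tau)\in\F$ and every nonempty $U\subset S$ there is a word $w$ with $U\cdot w=S\cdot w$ nonempty. Take $z\in U$ and $q=Q_\emptyset(z)$, so that $\{z\}\cdot q=\{z\}^+$. By the minimality of $r$, some word $w=qw'$ satisfies $|\{z\}\cdot w|\ge r$. Since $\{z\}\cdot w\subset U\cdot w\subset S\cdot w$ and $|S\cdot w|\le r$, the three sets coincide.

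Apply this to $U=\{x\}$, and then treat the other letters $z\in S$ in turn. If $w$ is the word built so far and $\{z\}\cdot w$ is nonempty, apply the claim to this subset and the pair $(S\cdot w,\tau^w)$, and append the resulting word. Equality with $S\cdot w$ and emptiness both persist when $w$ is extended. So the final word is merging and has $\{x\}\cdot w$ nonempty.

The same word works for all trees that share finitely many quantizers with $\tau$. By compactness, words of bounded length suffice. They can be extended to a common length while keeping $S\cdot w$ nonempty.
\end{proof}

For nonnegative vectors with a common support, the Hilbert distance is
\[
\Delta(\nu,b)=\log\max_{x,x'}\frac{\nu(x)b(x')}{\nu(x')b(x)},
\]
with $x,x'$ ranging over that support. If $w$ is merging and has length $m$, the nonzero rows of $P_w$ indexed by $S$ form a matrix with entries in $[p_*^m,1]$ on the columns $S\cdot w$. By Theorem~\ref{thm:birk} in the Appendix, $P_w$ then contracts $\Delta$, on vectors with support $S$, by a fixed factor $\theta<1$.

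We next construct the rounding rule. For a nonempty subset $U$ of a cyclic class with $|U|\le D+1$, let
\[
A_U=\big\{(P\alpha_\emptyset)|_U:\ (U^+,\tau)\in\F\big\},
\]
where $\alpha_\emptyset$ is the root label of $\tau$. This is a compact subset of $[-K_0,K_0]^U$, and we consider only those $U$ for which it is nonempty. Given $\delta>0$ and $\Lambda\ge1$, let $\mathcal B_U$ be the set of vectors on $U$ with largest entry $1$ and all entries in $\{e^{-j\delta}:j=0,1,\dots\}\cap[e^{-\Lambda},1]$.

\begin{lem}\label{lem:net}
Let $0<\delta\le\rho\le1$. There are finite sets $A_U(b)\subset A_U$, $b\in\mathcal B_U$, such that
\[
\sum_b|A_U(b)|\le C\Lambda^D\delta^{-D}
\]
and the following holds. For each $b\in\mathcal B_U$ and $\alpha\in A_U$ there is $\alpha'\in A_U(b)$ with $\nu(\alpha'-\alpha)\le C\rho^2$ for every distribution $\nu$ with support $U$ and $\Delta(\nu,b)\le\rho$. The constants do not depend on $\delta,\rho,\Lambda$.
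\end{lem}

\begin{proof}
Assign to each $b$ a letter $x_0$ with $b(x_0)=1$ and powers of two $\omega(x)$ with $\omega(x)\le b(x)<2\omega(x)$. There are at most $C\Lambda^D$ possibilities for $(x_0,\omega)$, and we treat each separately. Put $u=|U|-1\le D$ and define vectors in $\mathbb R^u$ by
\[
\tilde b=(b(x)/\omega(x))_{x\ne x_0},\qquad \tilde\alpha=(\omega(x)\alpha(x))_{x\ne x_0}.
\]
Rescale $\nu$ so that $\nu(x_0)=1$. This multiplies it by at least one, so it suffices to prove the bound for the rescaled vector. Define $\tilde\nu$ in the same way as $\tilde b$. Then $(\nu-b)\alpha=\langle\tilde\nu-\tilde b,\tilde\alpha\rangle$. Also, $\Delta(\nu,b)\le\rho$ implies $|\tilde\nu-\tilde b|\le\rho_1:=4n\rho$ in the Euclidean norm.

Let
\[
E(b)=\big\{\alpha_1\in A_U:\ b(\alpha_1-\alpha_2)\le\rho_1|\tilde\alpha_1-\tilde\alpha_2|\text{ for all }\alpha_2\in A_U\big\}.
\]
Let $A_U(b)$ be a maximal subset of $E(b)$ whose elements $\tilde\alpha$ are more than $\rho_1$ apart.

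Given $\alpha$, let $\alpha^\circ\in A_U$ minimize $b\alpha^\circ+\rho_1|\tilde\alpha^\circ-\tilde\alpha|$. The triangle inequality shows that $\alpha^\circ\in E(b)$. Comparison with $\alpha$ itself gives
\[
\nu(\alpha^\circ-\alpha)\le b(\alpha^\circ-\alpha)+\rho_1|\tilde\alpha^\circ-\tilde\alpha|\le0 .
\]
Choose $\alpha'\in A_U(b)$ with $|\tilde\alpha'-\tilde\alpha^\circ|\le\rho_1$. Since $\alpha'\in E(b)$,
\[
\nu(\alpha'-\alpha^\circ)\le b(\alpha'-\alpha^\circ)+\rho_1^2\le2\rho_1^2 .
\]
Adding these inequalities proves the approximation property.

It remains to count the pairs $(b,\alpha)$ with $\alpha\in A_U(b)$. For two such pairs, write $e=\tilde b_1-\tilde b_2$ and $f=\tilde\alpha_1-\tilde\alpha_2$. Then
\[
\langle e,f\rangle=b_1(\alpha_1-\alpha_2)+b_2(\alpha_2-\alpha_1)\le2\rho_1|f| .
\]
If $|e-f|\le\rho_1$, it follows that $|f|^2\le3\rho_1|f|$. Hence $|f|\le3\rho_1$ and $|e|\le4\rho_1$.

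The points $\tilde b-\tilde\alpha$ lie in a bounded cube, which can be covered by $C\rho_1^{-u}$ sets of diameter $\rho_1$. The possible values of each coordinate of $\tilde b$ are at least $\delta$ apart. So each covering set accounts for at most $C(\rho_1/\delta)^u$ vectors $b$, and for at most $C$ vectors $\alpha$ for each $b$. The total is at most $C\delta^{-u}$.
\end{proof}

\emph{The code.} Fix an integer $L\ge1$ and $\delta>0$ such that $\rho:=L\delta/(1-\theta)\le1$. Put $\Lambda=1+L(m+L)\log(1/p_*)$.

A \emph{checkpoint} is a state $(U,b,\alpha,k)$ with $b\in\mathcal B_U$, $\alpha\in A_U(b)$, and $0\le k<L$. With it we fix a tree $\tau$ such that $(U^+,\tau)\in\F$ and $(P\alpha_\emptyset)|_U=\alpha$. The vector $b$ approximates, up to scale, the conditional law of the preceding source letter.

From a checkpoint the code runs a \emph{block}. It follows $\tau$ for $m$ steps, and then continues until it has sent a light symbol. It \emph{aborts} if this second part produces $L$ heavy symbols. The block is called merging if its first $m$ symbols form a merging word for $(U^+,\tau)$.

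Suppose that the block ends with the word $wq$, where $q$ is light. Put $k'=0$ if the block is merging and $k'=k+1$ otherwise, and abort if $k'=L$. If there is no abort, put
\[
U'=(U^+\cdot w)\cap Q_w^{-1}(q),\qquad \bar b=(bPP_w)|_{U'} .
\]
Then $|U'|\le D+1$ and $(U')^+=U^+\cdot wq$, so $(P\alpha_{wq})|_{U'}\in A_{U'}$. Scale $\bar b$ to have maximum $1$, and round its entries up to powers of $e^{-\delta}$. The result $b'$ satisfies $\Delta(\bar b,b')\le\delta$, and we check below that $b'\in\mathcal B_{U'}$. Apply Lemma~\ref{lem:net} to $b'$ and $(P\alpha_{wq})|_{U'}$ to obtain $\alpha'$. The next state is the checkpoint $(U',b',\alpha',k')$.

After an abort the code enters a \emph{restart state}. There it sends $2$ until $X_t=x^*$. It then sends $1$ and moves to a fixed checkpoint with $U=\{x^*\}$ and $k=0$. The code also starts at this checkpoint, with source law $P(x^*,\cdot)$. All choices left unspecified are arbitrary.

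\emph{Accuracy of the belief.} At a checkpoint, let $\nu$ be the conditional law of the preceding letter given all past symbols. We claim that $\nu$ has support $U$ and
\begin{equation}\label{eq:inv}
\Delta(\nu,b)\le\rho-(L-1-k)\delta .
\end{equation}
This is clear after a restart. The next conditional law $\nu'$ is proportional to $(\nu PP_w)|_{U'}$, so it has support $U'$. A nonmerging block increases the distance by at most $\delta$. After a merging block the distance is at most $\theta\rho+\delta=\rho-(L-1)\delta$. This proves \eqref{eq:inv} by induction.

Just after the merging word of a merging block, every positive entry of the true belief is at least $p_*^m$. Each later step reduces this lower bound by at most a factor $p_*$. At most $L$ blocks, each of length at most $m+L$, have been run since the last restart or the beginning of the last merging block. Hence $\nu'\ge p_*^{L(m+L)}$ on $U'$. Since $\Delta(\nu',\bar b)\le1$, the entries of $b'$ are at least $e^{-\Lambda}$, as required.

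\emph{Distortion.} Let $\ell(x)$ be the expected number of steps spent in the restart state when the current letter is $x$. Thus $\ell=1+P\ell$ off $x^*$, and $\ell(x^*)=1$. Define $\Phi_t=\alpha_w(X_t)$ when the code is at node $w$ of its current tree, and $\Phi_t=K_0+\|d\|\ell(X_t)$ when it is in the restart state. These variables are uniformly bounded.

The expectation of $d(X_t,\hX_t)+\Phi_{t+1}-\Phi_t$ is nonpositive for a step in the restart state. By \eqref{eq:tree}, it is at most $g_\sR$ for a step that continues along a tree. Moving to a new checkpoint, instead of continuing along the old tree, adds
\[
\nu'\big(\alpha'-(P\alpha_{wq})|_{U'}\big)\le C\rho^2,
\]
by \eqref{eq:inv} and Lemma~\ref{lem:net}. An abort adds at most $C$.

By Lemma~\ref{lem:merge}, each block is merging with probability at least $p_*^m$, conditionally on the past and on its first source letter. So $L$ consecutive nonmerging blocks starting from a given block have probability at most $(1-p_*^m)^L$. Together with \eqref{eq:heavy}, this bounds the expected number of aborts before time $T$ by $CTe^{-cL}$. Summing over $t$,
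\[
E\sum_{t<T}d(X_t,\hX_t)\le T\big(g_\sR+C\rho^2+Ce^{-cL}\big)+C .
\]

\emph{Number of states.} There are at most $C\Lambda^D\delta^{-D}L$ checkpoints. Since each node has at most one heavy symbol, a block needs at most $M^m(L+1)$ states. The total is at most $C\delta^{-D}L^{2D+2}$. Choose $L=\lceil C\log(1/\eps)\rceil$ and $\delta=c\sqrt\eps/L$. The average distortion is then at most $g_\sR+\eps$, and the number of states is at most $C\eps^{-D/2}L^{3D+2}$.

Finally, build such a code for each closed class. Precede these codes by the search in the proof of Proposition~\ref{prop:V}, taking $x_\sR$ to be the letter $x^*$ of $\sR$. The search uses at most $n^2$ states and has bounded expected duration. The combined code has average distortion at most $\pi_0g+\eps=J_{\pi_0}+\eps$ for every $\pi_0$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $n=2D+M$. If $n=2D+M+1$, split one letter of the source below into two copies with the same distortions and outgoing transitions, each receiving half of the incoming probability. By \eqref{eq:v}, this does not change the best performance of any decoder. We may also assume that $N$ is large, since an $N$-state decoder is an $N'$-state decoder for every $N'\ge N$.

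\emph{The source.} Put $k=D+1$. Fix an integer $r\ge2$ and a small $p>0$, with $p=0$ if $M=2$. Constants in this subsection may depend on $r$ and $p$. Let
\[
\beta=2^{1/r},\qquad\lambda=\beta^{-1/k}.
\]
There are $M$ \emph{types}: $+1$, $-1$, and $M-2$ \emph{idle} types. At each time a type $B_t$ is drawn independently of the past. The types $\pm1$ have probability $(1-p)/2$ each, and the idle types share the probability $p$ equally.

A variable $Z_t\in\mathbb Z_k$ evolves as follows. If $B_t$ is idle, $Z_t$ is drawn uniformly. If $B_t=\pm1$, then $Z_t=Z_{t-1}+1$ with probability $\lambda$, and otherwise $Z_t$ is drawn from the law
\[
z\mapsto\frac1k+\frac{B_t}{k}\Big(1_{\{z=0\}}-\frac1k\Big).
\]
The source letter is $X_t=(B_t,Z_t)$ if $B_t=\pm1$, and $X_t=B_t$ otherwise. This is a Markov chain on $2k+M-2=n$ letters with a positive transition matrix. We use the stationary version, defined for all $t\in\mathbb Z$.

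Let $f(z)=1_{\{z\equiv0\}}-1_{\{z\equiv1\}}$, with congruences modulo $k$. A reproduction is a pair $(\hat B_t,\sigma_t)$ of a type and a sign. Its distortion is
\[
\Omega\,1_{\{\hat B_t\ne B_t\}}+1-\sigma_tf(Z_t)1_{\{B_t=\pm1\}},\qquad \Omega=\frac1{p_*}\Big(1+\frac2{1-\lambda}\Big).
\]
The last indicator can be dropped in expectations. Indeed, at an idle time $Z_t$ is uniform and independent of $X_{[0,t]}$, and $f$ has mean zero.

Let $\zeta_t\le\infty$ be the least $i\ge0$ such that $B_{t-i}$ is idle. Iterating the update of the conditional law of $Z_t$ gives
\begin{equation}\label{eq:F}
F_t:=E[f(Z_t)\mid B_s,\ s\le t]=c_0\sum_{0\le i<\zeta_t}\lambda^if(i)B_{t-i},\qquad c_0=\frac{1-\lambda}k .
\end{equation}
Sending $B_t$ and choosing the best sign shows that $J_{\pi^*}\le1-E|F_0|$.

Fix an $N$-state decoder and a horizon $T$. By Section~\ref{sec:finite}, we may assume that the encoder uses only $(X_t,q_{[0,t-1]})$. Put $I_t=0$ if, given $q_{[0,t-1]}$, every possible letter $X_t$ would be reproduced with its correct type. Put $I_t=1$ otherwise. Write $x^-=\max(-x,0)$.

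\begin{lem}\label{lem:excess}
We have
\[
T\big(J_{\pi^*}(\Pi,T)-J_{\pi^*}\big)\ge\sum_{t<T}E\big[I_t+(\sigma_tF_t)^-\big]-\frac2{1-\lambda}.
\]
\end{lem}

\begin{proof}
All entries of $\pi_t$ are at least $p_*$, so $\Pr(\hat B_t\ne B_t)\ge p_*EI_t$.

If $I_t=0$, the $M$ symbols correspond bijectively to the $M$ types. The conditional law of $Z_t$ given $q_{[0,t]}$ then undergoes the same update as its conditional law given the types. This update contracts $\ell_1$ distances by $\lambda$. Hence $F_t'=E[f(Z_t)\mid q_{[0,t]}]$ satisfies
\[
|F_t'-F_t|\le2\lambda^{t+1}+2\sum_{s=0}^t\lambda^{t-s}I_s .
\]
The total distortion is therefore at least
\[
\sum_{t<T}E\big[\Omega p_*I_t+1-\sigma_tF'_t\big]\ge\sum_{t<T}E\big[I_t+1-\sigma_tF_t\big]-\frac2{1-\lambda}.
\]
Now use $1-\sigma_tF_t=1-|F_t|+2(\sigma_tF_t)^-$.
\end{proof}

Put $\delta=(2N)^{-1/D}/(3D+1)$. Let $C_0$ be the constant of Lemma~\ref{lem:lattice} in the Appendix. Let $H=2^m$ be the least power of two with $8C_0H^{1-r}\le\delta$. Put $m'=\lceil\log_2(1/\delta)\rceil$ and $j^*=krm+k$. Fix $0\le t<T-j^*$, and let $s=s_{t+1}$ be the state of the decoder after time $t$.

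\emph{The state does not determine the belief.} Define
\[
\xi_a=\sum_{0\le i<\zeta_t,\ i\equiv a}\lambda^iB_{t-i}\quad(a\in\mathbb Z_k),\qquad Y_a=\xi_a-\xi_{a+1}\quad(1\le a\le D).
\]
Note that $|Y_a|\le2/(1-\lambda)$. Condition on the event $\mathcal E=\{\zeta_t\ge krm'\}$.

For $1\le a\le D$, the sum $\xi_a$ contains $\lambda^a\sum_{h<m'}2^{-h}B_{t-a-krh}$. These $D$ partial sums are independent of one another and of the remaining types. Each is uniform on $2^{m'}$ points spaced at least $2^{1-m'}$ apart. If $Y$ lies in a given cube of side $6\delta$, then each $\xi_a-\xi_0=Y_a+\dots+Y_D$ lies in a given interval of length $6D\delta$. So every such cube has probability at most $((3D+1)\delta)^D=1/(2N)$.

Still conditioning on $\mathcal E$, let $Y'$ be a conditionally independent copy of $Y$ given $s$. For each value $s'$ of the state, a cube has conditional probability at most $1/(2N\Pr(s=s'))$. Averaging over the at most $N$ values gives $\Pr(\|Y-Y'\|_\infty\le3\delta)\le1/2$. Hence for some $a$,
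\begin{equation}\label{eq:apart}
\Pr\big(|Y_a-Y_a'|>3\delta\big)\ge\frac1{2D}.
\end{equation}

\emph{The future tests this coordinate.} Put $j=krm+k-a$. Condition also on the event that $B_{t+1},\dots,B_{t+j}$ are not idle. These types are independent of $(s,Y,Y')$. By \eqref{eq:F},
\begin{equation}\label{eq:split}
F_{t+j}=c_0\lambda^j(G+Y_a),\qquad G=\sum_{i<j}\lambda^{i-j}f(i)B_{t+j-i}.
\end{equation}
The terms of $G$ with $i=k(l+rh)$, where $0\le l<r$ and $0\le h<m$, add up to
\[
\beta\lambda^{a-k}\sum_{l=0}^{r-1}\beta^{r-1-l}A_l,\qquad A_l=\sum_{h<m}2^{m-1-h}B_{t+j-k(l+rh)} .
\]
The $A_l$ are independent and uniform on the $H$ odd integers in $(-H,H)$, and $1\le\beta\lambda^{a-k}\le4$.

The rest $G'$ of $G$ is independent of the $A_l$. It consists of a sum of the same form, multiplied by $-\lambda$, and a term of modulus at most $2k$. Thus $|G'|\le H/(2C_0)$ with probability at least $c$ when $H$ is large.

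Let $\mathcal I$ be an interval of length $\delta$ whose center has modulus at most $2/(1-\lambda)$. If $|G'|\le H/(2C_0)$, then by Lemma~\ref{lem:lattice} at least one value of $(A_0,\dots,A_{r-1})$ puts $-G$ in $\mathcal I$. Therefore
\begin{equation}\label{eq:hit}
\Pr(-G\in\mathcal I)\ge cH^{-r}\ge c\,\delta/H .
\end{equation}

If $I_{t+1}=\dots=I_{t+j}=0$, each symbol sent in this period is the unique one that the decoder, in its current state, maps to the true type. So there is a sign $\psi=\psi(s,B_{t+1},\dots,B_{t+j})$ that equals $\sigma_{t+j}$ on this event. Since $|F_{t+j}|\le1$,
\begin{equation}\label{eq:psi}
E(\psi F_{t+j})^-\le\sum_{i=1}^{j^*}E\big[I_{t+i}+(\sigma_{t+i}F_{t+i})^-\big].
\end{equation}

Suppose that $|Y_a-Y_a'|>3\delta$ and that $-G$ is within $\delta/2$ of the midpoint of $Y_a$ and $Y_a'$. Then $G+Y_a$ and $G+Y_a'$ have opposite signs and moduli at least $\delta$. Consequently
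\[
(\psi(G+Y_a))^-+(\psi(G+Y_a'))^-\ge\delta .
\]
The two terms on the left have the same distribution. Combine \eqref{eq:apart}, \eqref{eq:split}, and \eqref{eq:hit}, use $\lambda^j\ge1/(2H)$, and remove the conditioning. This gives
\[
E(\psi F_{t+j})^-\ge c\,(1-p)^{krm'+j^*}\frac{\delta^2}{H^2}\ge c\,\delta^{2+\eta'},\qquad
\eta'=\frac2{r-1}+2kr\log_2\frac1{1-p}.
\]
Here we used $H\le C\delta^{-1/(r-1)}$ and $krm'+j^*\le2kr\log_2(1/\delta)+C$.

Sum \eqref{eq:psi} over $t$, apply Lemma~\ref{lem:excess}, and let $T\to\infty$. We obtain
\[
\liminf_{T\to\infty}J_{\pi^*}(\Pi,T)-J_{\pi^*}\ge\frac{c\,\delta^{2+\eta'}}{j^*}\ge\frac{c\,N^{-(2+\eta')/D}}{\log N}.
\]
Choosing first $r$ and then $p$ so that $\eta'\le\eta/2$ completes the proof. \hfill$\square$

\section{Zero Delay Coding over a Noisy Channel with Feedback}\label{sec:noisy}

Now let the encoder's symbol $i$ pass through a discrete memoryless channel $W(q|i)$. Here $q_t$ denotes the channel output, which the encoder learns before time $t+1$. The belief $\pi_t$ and the class $\Pi_{WS}$ are defined in terms of these outputs. The irreducible and aperiodic case was treated in \cite{WLY}.

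\begin{thm}\label{thm:noisy}
For every finite Markov source and every discrete memoryless channel with feedback, there are $\Pi^*\in\Pi_{WS}$ and $K<\infty$ for which the inequalities of Theorem~\ref{thm:stat} hold. If $W$ has two distinct rows, then $J_{\pi_0}$ is linear in $\pi_0$.
\end{thm}

\begin{proof}
Suppose first that all rows of $W$ agree. Then $\pi_t=\pi_0P^t$ for every encoder, and the best distortion at time $t$ is $\min_{\hat x}\pi_0P^td(\cdot,\hat x)$. This differs from a periodic sequence by at most $Ce^{-ct}$, which proves the assertion.

Otherwise, replace \eqref{eq:v} by
\[
v_\gamma(x)=\min_i\sum_qW(q|i)\big[d(x,\gamma(q))+(Pv_{\gamma^q})(x)\big].
\]
Put $d_a(x)=\sum_qW(q|Q(x))d(x,y(q))$ and $P_{a,q}(x,x')=W(q|Q(x))P(x,x')$. Then \eqref{eq:V}, Lemma~\ref{lem:class}, the lower bound in Proposition~\ref{prop:V}, and the deduction of Theorem~\ref{thm:stat} from that proposition hold with the same proofs. Only the upper bound in Proposition~\ref{prop:V} needs a new argument, because the search no longer identifies the class with certainty.

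Label each recurrent letter by its cyclic class, and give all transient letters one further label. Let $\Theta_t$ be the label of $X_t$. Let $\mathcal H(\mu)$ be the entropy of the label under $\mu$, in nats, extended homogeneously to nonnegative vectors. Let $u(x)$ be the expected time spent among the transient letters starting from $x$. Write $\mu_\sC$ and $\mu_{\rm tr}$ for the restrictions of $\mu$ to $\sC$ and to the transient letters. We show by induction on $T$ that, for suitable constants $A$ and $B$,
\begin{equation}\label{eq:pot}
V_T(\mu)\le U_T(\mu)+B\mathcal H(\mu),\qquad U_T(\mu):=\sum_\sC V_T(\mu_\sC)+\mu_{\rm tr}(Tg+Au).
\end{equation}
By Lemma~\ref{lem:class}, this implies the required bound.

The case $T=0$ is trivial. Let $T\ge1$ and let $\mu$ be a distribution. Choose a cyclic class $\sC^*$ of largest mass $\lambda$, and let $z$ be the transient mass. Then $\lambda\ge(1-z)/n$. Put $\mu^*=\mu_{\sC^*}$ and $\mu'=\mu-\mu^*$.

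Take an action attaining $V_T(\mu^*)$ in \eqref{eq:V}. Let $2\vartheta>0$ be the largest total variation distance between two rows of $W$. Some row $W(\cdot|i)$ is at distance at least $\vartheta$ from the law of $q_0$ given $X_0\in\sC^*$. (If $\lambda=0$, take any $i$.) Modify the quantizer so that it sends $i$ on all letters outside $\sC^*$, and call the resulting action $a$.

Suppose that $\nu,\nu'\ge0$ are carried by the same cyclic class. Using for $\nu+\nu'$ a decoder that is optimal for $\nu$, or for any distribution on the class if $\nu=0$, we get from Lemma~\ref{lem:class}
\[
V_{T-1}(\nu+\nu')\le V_{T-1}(\nu)+\nu'\big((T-1)g+K_0\mathbf 1\big).
\]
Since $Pg=g$ and $\mu'Pu=\mu u-z$, it follows that
\[
\mu d_a+\sum_qU_{T-1}(\mu P_{a,q})\le V_T(\mu^*)+(T-1)\mu'g+(1-\lambda)(\|d\|+K_0)+A(\mu u-z).
\]
Lemma~\ref{lem:class} also gives $U_T(\mu)\ge V_T(\mu^*)+T\mu'g-(1-\lambda)K_0+A\mu u$. Hence
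\begin{equation}\label{eq:cost}
\mu d_a+\sum_qU_{T-1}(\mu P_{a,q})-U_T(\mu)\le(1-\lambda)(\|d\|+2K_0)-Az .
\end{equation}

By Pinsker's inequality, the mutual information between $\Theta_0$ and $q_0$ satisfies
\[
I(\Theta_0;q_0)\ge I(1_{\{X_0\in\sC^*\}};q_0)\ge2\vartheta^2\lambda(1-\lambda)\ge\frac{2\vartheta^2}n(1-\lambda-z).
\]
The label $\Theta_1$ is determined by $\Theta_0$ unless $X_0$ is transient, so $H(\Theta_1|\Theta_0)\le z\log n$. Therefore
\begin{equation}\label{eq:ent}
\sum_q\mathcal H(\mu P_{a,q})=H(\Theta_1|q_0)\le\mathcal H(\mu)-\frac{2\vartheta^2}n(1-\lambda-z)+z\log n .
\end{equation}
Take $B=n(\|d\|+2K_0)/(2\vartheta^2)$ and $A=B(\log n+2\vartheta^2/n)$. Add $B$ times \eqref{eq:ent} to \eqref{eq:cost}. The error terms cancel, and \eqref{eq:V} with the induction hypothesis gives \eqref{eq:pot}.
\end{proof}

\section{Conclusion}\label{sec:concl}

Every finite Markov source has an optimal deterministic stationary zero delay code, with convergence rate $O(1/T)$, over noiseless channels and over noisy channels with feedback. Over a noiseless channel, the worst case memory needed for excess distortion $\eps$ is governed by the exponent $\frac12\lfloor(n-M)/2\rfloor$.

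Corollary~\ref{cor:exp} identifies a supremum over sources. We have not shown that a single source attains it when $D\ge1$, and the logarithmic factor in Theorem~\ref{thm:upper} may be unnecessary. Our memory bounds do not cover noisy channels, since the restart state uses error free signaling. Continuous alphabets are also outside the scope of these results.

\appendix[Two Classical Theorems and an Arithmetic Lemma]

\begin{thm}[Birkhoff \cite{Bir}]\label{thm:birk}
Multiplication by a nonnegative matrix does not increase the Hilbert distance between two vectors with a common support, provided the images are nonzero. Multiplication by a possibly rectangular matrix with all entries in $[s,1]$, where $s>0$, multiplies this distance by at most $(1-s)/(1+s)$.
\end{thm}

\begin{thm}[Minkowski; see {\cite[Ch.~VIII]{Cas}}]\label{thm:mink}
For a lattice of determinant one in $\mathbb R^r$, the product of the $r$ successive minima in the maximum norm is at most one.
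\end{thm}

\begin{lem}\label{lem:lattice}
Let $r\ge2$ and $\beta=2^{1/r}$. There is $C_0=C_0(r)\ge1$ such that, whenever $H\ge C_0$ and $|y|\le H/C_0$, some odd integers $A_0,\dots,A_{r-1}$ in $(-H,H)$ satisfy
\[
\Big|\sum_{l=0}^{r-1}\beta^lA_l-y\Big|\le C_0H^{1-r}.
\]
\end{lem}

\begin{proof}
For $h\ge1$ consider the lattice of points
\[
\Big(h^{r-1}\sum_l\beta^la_l,\ \frac{a_1}h,\dots,\frac{a_{r-1}}h\Big),\qquad a\in\mathbb Z^r .
\]
It has determinant one. Suppose that a nonzero point has maximum norm $s\le1$. Then $|a_l|\le h$ for $l\ge1$ and $|a_0|\le2rh$. So every conjugate of the algebraic integer $\sum_l\beta^la_l$ has modulus at most $4rh$. Since $x^r-2$ is irreducible, the norm of this algebraic integer is a nonzero rational integer. Hence $1\le sh^{1-r}(4rh)^{r-1}$, that is, $s\ge(4r)^{1-r}$.

By Theorem~\ref{thm:mink}, all successive minima are now bounded in terms of $r$ alone. Thus every point of $\mathbb R^r$ is within some distance $C_1=C_1(r)\ge1$ of the lattice. Apply this with $h=H/(16rC_1)$ to the point $(h^{r-1}y',0,\dots,0)$, where $y'=(y-\sum_l\beta^l)/2$. We obtain integers with
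\[
\Big|\sum_l\beta^la_l-y'\Big|\le C_1h^{1-r},\qquad |a_l|\le|y'|+2rC_1h\quad(0\le l<r).
\]
The numbers $A_l=2a_l+1$ have the required properties if $C_0$ is large enough.
\end{proof}

\end{document}
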